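\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[a4paper,width=160mm,top=25mm,bottom=30mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\med}{\operatorname{med}}

\begin{document}
\title[Bond disorder in the triangular antiferromagnet]{Instability of $120^\circ$ order under weak bond disorder in the classical triangular antiferromagnet}
\author{Claude}
\date{Autonomous unpublished manuscript}

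\begin{abstract}
We study ground states of the classical $O(N)$ antiferromagnet on the triangular lattice with independent random couplings of mean $1$ and variance $\delta^2$. The $120^\circ$ order, whose order parameter equals $1$ when $\delta=0$, has been predicted to be unstable under arbitrarily weak disorder. For the XY model with bounded disorder, we prove that every infinite volume ground state has order parameter at most $\delta^c$ when $\delta$ is small. For all $N\geq2$, including the Heisenberg model with Gaussian disorder, we prove that it is at most $1-c$, uniformly in small $\delta>0$. Both bounds follow from a power law for the spin correlations, with exponent $\sqrt3\,\delta^2/2\pi$, which we establish up to exponentially large distances.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the classical antiferromagnet on the triangular lattice $\LL$, at zero temperature and with random couplings. Each site $x$ carries a unit vector $S_x\in\R^N$, $N\geq2$, and the formal Hamiltonian is
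\begin{equation}\label{H}
H(S)=\sum_{e=(x,y)}J_e\,S_x\cdot S_y,\qquad J_e=1+\delta\omega_e,
\end{equation}
where $e$ runs over nearest neighbor edges and the $\omega_e$ are i.i.d.\ with mean $0$ and variance $1$. The cases $N=2$ and $N=3$ are the XY and Heisenberg models. For $\delta=0$ the energy is minimized by the $120^\circ$ states, in which the three spins of every triangle sum to zero. We ask whether this order survives for small $\delta>0$.

One might expect that it does. The disorder respects the $O(N)$ symmetry, and in a ferromagnet random positive couplings do not move the ground state at all. In a $120^\circ$ state, however, neighboring spins exert nonzero torques on each other. Changing one coupling upsets the balance of these torques, and rotates the spins at distance $r$ by an angle of order $\delta/r$ \cite{USS}. If these dipolar responses are simply added up, the rotation accumulated over a distance $r$ has variance of order $\delta^2\log r$. Building on this observation, and on an argument of Aharony \cite{Ah}, Dey, Andrade and Vojta predicted that arbitrarily weak bond disorder destroys the order. For the Heisenberg model they predicted a correlation length exponentially large in $\delta^{-2}$ \cite{DAV1}. For the XY model they predicted power law decay with an exponent proportional to $\delta^2$ \cite{DAV2}. Their evidence comes from linear response, the renormalization group and simulations.

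To our knowledge, no form of this instability has been proved. The rigorous versions \cite{AW,DHP} of the Imry--Ma argument \cite{IM} concern disorder that couples directly to the order parameter. The predicted behavior of the XY model resembles that of a ferromagnet with random phase shifts \cite{RSN,NSKL}, but there a rotation of the spins can be absorbed exactly into the disorder, and in (\ref{H}) it cannot. For $\delta=0$, the vortices and chirality domain walls of the XY antiferromagnet were analyzed in \cite{BCKO1,BCKO2}. Regularity of ground states of the $O(N)$ ferromagnet under arbitrary boundary conditions was studied in \cite{GM}.

Here we prove that the $120^\circ$ order is indeed unstable. For the XY model with bounded disorder, the order parameter of every ground state tends to $0$ as $\delta\to0$, although it equals $1$ in the clean $120^\circ$ states. For every $N$, it drops by at least a fixed amount as soon as the disorder is switched on. We also prove the predicted power law, with an explicit exponent, over an exponentially large range of distances. This falls short of the full prediction in that we do not show that the order parameter is exactly zero at a fixed $\delta>0$.

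The effect of the disorder is visible only at distances $R$ with $\log R$ of order $\delta^{-2}$ or more, so one has to control the nonlinear problem on such scales. On a torus of side $R$ we replace the cosine by a convex potential that agrees with it near $120^\circ$, and minimize the resulting gradient energy. Such a replacement was used in \cite{NW} for the XY ferromagnet at temperatures $O(1/\log R)$. There it is justified by a contour estimate based on the Ginibre inequality, which is not available in a frustrated model. We use instead an exact identity. It writes the energy of an arbitrary configuration, relative to the convex minimizer, as a sum of squares over triangles, with coefficients given by the stream function of the spin current. These coefficients fluctuate like a Gaussian free field and can be negative. Their fluctuating part, however, multiplies a discrete Jacobian, and can be controlled by compensated compactness. For $N=2$ the Jacobian estimate gains a logarithm, which lets us reach scales on which the correlations have become small. The argument covers vortices, domain walls and noncoplanar configurations at once.

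Section \ref{results} defines the model and contains the main results (Theorems \ref{order} and \ref{corr}). In Section \ref{convex} we construct the convex minimizer and estimate its fluctuations. Section \ref{compare} shows that it has, up to a boundary term, the lowest energy among all spin configurations (Proposition \ref{coercive}). In Section \ref{infinite} we pass to infinite volume and prove the theorems. Section \ref{open} lists what remains open.

\section{Main Results\label{results}}

Let $a_1=(1,0)$, $a_2=(-1/2,\sqrt3/2)$, $a_3=-a_1-a_2$, and $\LL=\mathbb Za_1+\mathbb Za_2$. We orient every edge as $e=(x,x+a_i)$ with $i\in\{1,2,3\}$. The vector $Q=(-4\pi/3,0)$ satisfies $Q\cdot a_i\equiv2\pi/3$ modulo $2\pi$ for each $i$, so
\[
S_x=(\cos Q\cdot x,\ \sin Q\cdot x,\ 0,\dots,0)
\]
is a $120^\circ$ state.

Throughout, the $\omega_e$ are i.i.d.\ with mean $0$ and variance $1$, and are \emph{either bounded or standard Gaussian}. This includes the Gaussian disorder of \cite{DAV1} and the $\pm1$ disorder of \cite{DAV2}. Constants $c,C>0$ depend only on the law of $\omega_e$, and in particular not on $N$.

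\begin{definition}
A configuration $S\in(\mathbb S^{N-1})^{\LL}$ is a \textbf{ground state} if no change of finitely many spins lowers the energy (\ref{H}).
\end{definition}

Ground states exist by compactness. We do not assume that they are unique or translation covariant. Let $\Lambda_n=\{m_1a_1+m_2a_2:m_i\in\mathbb Z,\ |m_i|\le n\}$, and define the correlation function and the order parameter of $S$ by
\[
K_n(S;x)=\frac1{|\Lambda_n|}\sum_{y\in\Lambda_n}S_y\cdot S_{y+x},\qquad
m(S)=\sqrt2\,\limsup_{n\to\infty}\ \sup_{k\in\R^2}\Big|\frac1{|\Lambda_n|}\sum_{y\in\Lambda_n}e^{ik\cdot y}S_y\Big|.
\]
Thus $m(S)$ measures magnetic order at any wave vector, and $m(S)=1$ for a $120^\circ$ state.

\begin{theorem}\label{order}
There exist $c,\delta_0>0$ such that, for $0<\delta\le\delta_0$, almost surely every ground state $S$ satisfies the following.
\begin{enumerate}
\item If $N=2$ and the disorder is bounded, then $m(S)\le\delta^c$.
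\item For every $N\ge2$, $m(S)\le1-c$.
\end{enumerate}
\end{theorem}

Theorem \ref{order} is a consequence of an asymptotic formula for the correlations. Set
\begin{equation}\label{ell}
\eta=\frac{\sqrt3}{2\pi}\,\delta^2,\qquad
\ell=\begin{cases}\delta^{-2}\log(1/\delta)&\text{if $N=2$ and the disorder is bounded,}\\ \delta^{-2}&\text{otherwise.}\end{cases}
\end{equation}

\begin{theorem}\label{corr}
There exist $c,C,\delta_0>0$ such that, for $0<\delta\le\delta_0$, almost surely every ground state $S$ satisfies
\[
\limsup_{n\to\infty}\Big|K_n(S;x)-\frac{\cos Q\cdot x}{|x|^{\eta}}\Big|\le C\delta\log(1/\delta)
\]
for all $x\in\LL$ with $1\le|x|\le e^{c\ell}$.
\end{theorem}

\begin{remark}
The exponent $\eta$ is the one obtained by adding up the single defect responses computed in \cite{DAV1}. For $N=3$, Theorem \ref{corr} shows that correlations persist to distance $\exp(c/\delta^2)$, which is the lower bound in the predicted order of the correlation length.
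\end{remark}

\section{The convex gradient model\label{convex}}

Let $\kappa\in(0,1]$ be a small constant, to be fixed in Proposition \ref{coercive}. Let $R$ be the largest multiple of $3$ not exceeding $e^{\kappa\ell}$, and put
\begin{equation}\label{A}
L=\log R,\qquad A=\delta\sqrt L,\qquad\text{so that}\quad A^2\le\kappa\delta^2\ell .
\end{equation}
In this section and the next we work on the torus $\T=\LL/R\LL$. We take $\delta$ small depending on $\kappa$, and the constants $C$ in these two sections do not depend on $\kappa$.

\subsection{Notation}

The norms $\|\cdot\|_p$ are unnormalized $\ell^p$ norms. For $e=(x,y)$ we write $\nabla_e\varphi=\varphi_y-\varphi_x$. Let $P$ be the orthogonal projection from functions on edges onto gradients. A function $k$ on edges is \emph{divergence free} if $Pk=0$. The symbol of $P$ has entries
\[
\frac{(e^{i\xi\cdot a_l}-1)(e^{-i\xi\cdot a_{l'}}-1)}{\sum_{i=1}^3|e^{i\xi\cdot a_i}-1|^2},
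\]
and satisfies the Mikhlin conditions. So the discrete Calder\'on--Zygmund estimate holds: $\|P\|_{\ell^4\to\ell^4}\le C$ uniformly in $R$ (see \cite{Gr} for the multiplier and transference theorems).

Every triangle $T$ is a directed $3$-cycle. We set $\varepsilon_T=1$ if it points up and $\varepsilon_T=-1$ if it points down. Each edge $e$ lies in one triangle $T_e^+$ of the first kind and one triangle $T_e^-$ of the second. For a function $f$ on triangles, define
\[
\curl_ef=f(T_e^+)-f(T_e^-).
\]
Curls are divergence free. By counting dimensions, every divergence free function is the orthogonal sum of a curl and a \emph{harmonic} function $h$. The latter takes a constant value $h_i$ on the edges of direction $a_i$, with $h_1+h_2+h_3=0$.

For $1\le s\le R$, the \emph{box} of side $s$ at $x$ is $B_s(x)=\{x+m_1a_1+m_2a_2:0\le m_i<s\}$. The two triangles with vertices $x$ and $x+a_1+a_2$ are said to be based at $x$. A triangle belongs to a box if it is based there, and $f_B$ denotes the average of $f$ over the triangles of $B$. We write $f_s(T)=f_{B_s(x)}$ when $T$ is based at $x$, and
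\[
\|f\|_*=\max_B\operatorname{osc}_Bf,\qquad \operatorname{osc}_Bf=(|f-f_B|)_B .
\]

\subsection{The convex minimizer}

For $\tau\in(0,\pi/12]$, let $\chi$ be a smooth odd function with $\chi(a)=a$ for $|a|\le\tau$, $|\chi|\le2\tau$, $0\le\chi'\le1$, and bounded second derivative. Define
\[
F(a,b)=F_0(\chi(a),\chi(b)),\qquad F_0(a,b)=(1+b)\sin\Big(\frac{2\pi}3+a\Big)-\frac{\sqrt3}2+\frac a2-\frac{\sqrt3}2b .
\]
Since $F_0$ and its gradient vanish at the origin,
\begin{equation}\label{F}
|\partial_1F|+|\partial_2F|\le C_0\min\{\tau,|a|+|b|\}
\end{equation}
with an absolute constant $C_0$. We fix $\tau$ so that $2C_0\tau\|P\|_{\ell^p\to\ell^p}\le1/2$ for $p=2,4$. The second derivatives of $F$ are then bounded by a constant.

Given a gradient $t=\nabla\varphi$, write $F_e=F(t_e,\delta\omega_e)$ and define the \emph{current}
\begin{equation}\label{j}
j_e=\frac{\sqrt3}2-\frac{t_e}2+\frac{\sqrt3}2\delta\omega_e+F_e .
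\end{equation}
If $|t_e|$ and $\delta|\omega_e|$ are at most $\tau$, then $j_e=J_e\sin(2\pi/3+t_e)$. In general, $-j_e$ is the derivative in $t_e$ of a uniformly convex potential. The Euler--Lagrange equation of the corresponding gradient energy is $Pj=0$, that is,
\begin{equation}\label{EL}
t=P\big(\sqrt3\,\delta\omega+2F\big).
\end{equation}
By the choice of $\tau$, the right side is a contraction in $t$. So (\ref{EL}) has a unique solution $t=t(\omega)$, and from now on $t,\varphi,F,j$ refer to this solution, with $\varphi_0=0$. We associate to it the planar spin configuration
\[
\sigma_x=(\cos\theta_x,\sin\theta_x),\qquad\theta_x=Q\cdot x+\varphi_x ,
\]
which is well defined on $\T$ because $3$ divides $R$.

Equation (\ref{EL}) is invariant under translations and under the rotation by $120^\circ$. Hence the law of $(\omega_e,t_e)$ does not depend on $e$. The contraction property gives $\|t\|_2\le C\delta\|\omega\|_2$, and therefore
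\begin{equation}\label{jbar}
\E t_e^2\le C\delta^2,\qquad \bar\jmath:=\E j_e=\frac{\sqrt3}2+O(\delta).
\end{equation}

\subsection{Concentration}

We estimate the fluctuations of the minimizer through its dependence on the disorder, as in \cite{NS}. Fix $\omega$, and let $\nu$ be a finitely supported probability measure on disorder configurations $\omega'$. We write $\Delta t=t(\omega')-t(\omega)$, and similarly $\Delta\omega,\Delta F,\Delta j$. The symbol $\nu$ also denotes the edgewise average over $\omega'$. Set $\beta=1$ for bounded disorder and $\beta=2$ for Gaussian disorder.

\begin{lemma}[\cite{Ta,Le}]\label{tal}
Let $\mathcal A$ be a Borel set of disorder configurations with $\PP(\mathcal A)\ge1/2$. There is a random variable $Z\ge1$ with $\PP(Z>u)\le Ce^{-u^2/C}$ such that, for almost every $\omega$, some finitely supported probability measure $\nu$ on $\mathcal A$ satisfies
\[
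\big\|\nu|\Delta\omega|\big\|_2\le Z,\qquad\big\|\nu|\Delta\omega|^2\big\|_2\le Z^\beta .
\]
In the Gaussian case $\nu$ is a point mass.
\end{lemma}

In the bounded case, this is Talagrand's inequality $\E e^{d^2/4}\le1/\PP(\mathcal A)$ for the convex distance $d^2=\inf_\nu\sum_e\nu(\omega'_e\ne\omega_e)^2$, with $Z=C(1+d)$. In the Gaussian case it is the isoperimetric inequality, with $Z=1+\operatorname{dist}(\omega,\mathcal A)$.

\begin{proposition}\label{conc}
The following hold for $u\ge1$.
\begin{enumerate}
\item If $G$ is convex and $1$-Lipschitz for $\|\cdot\|_2$, then
\[
\PP\big(G(j)>\med G(j)+C\delta u\big)\le Ce^{-u^2}.
\]
In particular, $\PP\big(|\langle\zeta,j-\bar\jmath\rangle|>C\delta\|\zeta\|_2u\big)\le Ce^{-u^2}$ for every deterministic $\zeta$.
\item $\PP(|t_e|>C\delta u^{\beta/2})\le Ce^{-u^2}$.
\item For every deterministic gradient $I$, $\E|\langle I,F\rangle|\le C\delta^2\|I\|_2$.
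\end{enumerate}
\end{proposition}

\begin{proof}
Let $\nu$ and $Z$ be given by Lemma \ref{tal}, for a set $\mathcal A$ chosen below. By (\ref{EL}) and (\ref{F}),
\begin{equation}\label{diff}
\Delta t=P(\sqrt3\,\delta\Delta\omega+2\Delta F),\qquad|\Delta F_e|\le C_0\tau\big(|\Delta t_e|+\delta|\Delta\omega_e|\big).
\end{equation}
By the Marcinkiewicz--Zygmund theorem \cite{Gr}, $P$ has the same norm on $\ell^4(L^2(\nu))$ as on $\ell^4$. Taking this norm in (\ref{diff}) and absorbing $\Delta t$ on the left, we get
\begin{equation}\label{l4}
\big\|\nu|\Delta t|^2\big\|_2\le C\delta^2\big\|\nu|\Delta\omega|^2\big\|_2\le C\delta^2Z^\beta .
\end{equation}
Taylor's formula at $(t_e(\omega),\delta\omega_e)$ now gives
\begin{equation}\label{taylor}
\nu\Delta F=(\partial_1F)\,\nu\Delta t+\delta(\partial_2F)\,\nu\Delta\omega+\rho,\qquad\|\rho\|_2\le C\delta^2Z^\beta .
\end{equation}
We claim that
\begin{equation}\label{l2}
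\|\nu\Delta t\|_2+\|\nu\Delta j\|_2\le C\delta Z .
\end{equation}
In the Gaussian case $\nu$ is a point mass, and this follows from (\ref{diff}) and (\ref{j}). In the bounded case, average the first equation of (\ref{diff}) over $\nu$, insert (\ref{taylor}) with $\beta=1$, and absorb the term containing $\partial_1F$. This bounds $\nu\Delta t$. Then (\ref{taylor}) and (\ref{j}) bound $\nu\Delta j$.

For (1), take $\mathcal A=\{G(j)\le\med G(j)\}$. By convexity and (\ref{l2}),
\[
G(j(\omega))\le G\big(\nu j(\omega')\big)+C\delta Z\le\med G(j)+C\delta Z .
\]
Applying this to $\pm\langle\zeta,\cdot\rangle/\|\zeta\|_2$ gives a two-sided bound around the median, and hence around the mean.

For (2), take $\mathcal A=\{|t_e|\le C\delta\}$, which has probability at least $1/2$ by (\ref{jbar}). Then (\ref{l4}) gives $|t_e(\omega)|\le C\delta+C\delta Z^{\beta/2}$.

For (3), let $Y=\langle I,F\rangle$ and $X^2=\sum_eI_e^2(|t_e|+\delta|\omega_e|)^2$. By (\ref{jbar}), $\E X^2\le C\delta^2\|I\|_2^2$. Take $\mathcal A=\{Y\le\med Y\}$. From (\ref{F}), (\ref{taylor}) and (\ref{l2}),
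\[
Y-\med Y\le|\langle I,\nu\Delta F\rangle|\le C\delta XZ+C\delta^2\|I\|_2Z^2 .
\]
The same holds for $-Y$, so $\E|Y-\med Y|\le C\delta^2\|I\|_2$. Finally $\E Y=0$, because $\E F_e$ does not depend on $e$ and gradients are orthogonal to constants.
\end{proof}

\subsection{Gaussian fluctuations of the phase}

\begin{proposition}\label{phase}
For $1\le|x|\le R^{1/4}$,
\[
\big|\E[\sigma_0\cdot\sigma_x]-|x|^{-\eta}\cos Q\cdot x\big|\le C\delta\log(1/\delta).
\]
\end{proposition}

\begin{proof}
Let $I$ be the image under $P$ of the unit flow along a path from $0$ to $x$. This is the unit electrical current from $0$ to $x$, so $|I_e|\le1$ and $\|I\|_2^2$ is the effective resistance. Let $\lambda(\xi)=2\sum_i(1-\cos\xi\cdot a_i)=\frac32|\xi|^2+O(|\xi|^4)$. The Brillouin zone has area $8\pi^2/\sqrt3$, so summing over the nonzero momenta of $\T$,
\[
\|I\|_2^2=\frac1{R^2}\sum_{\xi\ne0}\frac{2(1-\cos\xi\cdot x)}{\lambda(\xi)}=\frac{\log|x|}{\sqrt3\,\pi}+O(1).
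\]
By (\ref{EL}),
\[
\varphi_x=\langle I,t\rangle=\sqrt3\,\delta\langle I,\omega\rangle+2\langle I,F\rangle .
\]
The last term has $L^1$ norm at most $C\delta^2\sqrt L=C\delta A$, by Proposition \ref{conc}(3). The first is a sum of independent variables. Comparing characteristic functions factor by factor,
\[
\Big|\E e^{i\sqrt3\delta\langle I,\omega\rangle}-e^{-\frac32\delta^2\|I\|_2^2}\Big|\le C\delta^3\sum_e|I_e|^3\le C\delta A^2 .
\]
Hence $\E e^{i\varphi_x}=|x|^{-\eta}+O(\delta^2+\delta A+\delta A^2)$. Since $A^2\le\log(1/\delta)$ and $\sigma_0\cdot\sigma_x=\operatorname{Re}e^{i(Q\cdot x+\varphi_x)}$, the result follows.
\end{proof}

\subsection{The stream function}

The current is divergence free, so we can write
\begin{equation}\label{hodge}
j=\bar\jmath+\curl\Psi+h,
\end{equation}
where $h$ is harmonic and $\Psi$ has average zero. Here $\curl\Psi$ and $h$ are orthogonal projections of $j-\bar\jmath$.

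\begin{proposition}\label{good}
There is an event $\mathcal G$ with $\PP(\mathcal G)\ge1-1/R$ on which
\begin{gather}
\|t\|_\infty+\delta\|\omega\|_\infty\le C\delta L^{\beta/4},\qquad\|h\|_\infty\le CA/R,\qquad\|\Psi\|_*\le CA,\label{G1}\\
\|\Psi_s-\Psi_{s'}\|_\infty\le CA\sqrt{1+\log(s'/s)},\qquad\|\curl\Psi_s\|_\infty\le CA/s\label{G2}
\end{gather}
for all $1\le s\le s'\le R$.
\end{proposition}

\begin{proof}
We begin with three deterministic inequalities. For a box $B$ of side $s$, the $\ell^1$ Poincar\'e inequality gives
\begin{equation}\label{poin}
\operatorname{osc}_Bf\le\frac Cs\sum_{e\text{ in }B}|\curl_ef|\le C\|\curl f\|_2 .
\end{equation}
Next, let $B\subset B'$ have sides $s\le s'$. Apply the first inequality of (\ref{poin}) along a chain of nested boxes from $B$ to $B'$ whose sides double, except possibly at the last step. By Cauchy--Schwarz,
\begin{equation}\label{chain}
|f_B-f_{B'}|\le C\sum_{e\text{ in }B'}\frac{|\curl_ef|}{s+\operatorname{dist}(e,B)}\le C\sqrt{1+\log(s'/s)}\,\|\curl f\|_2 .
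\end{equation}
Finally, each value of $\curl f_s$ is bounded by $Cs^{-2}$ times a sum of $O(s^2)$ values of $|\curl f|$. Hence
\begin{equation}\label{grad}
\|\curl f_s\|_\infty\le Cs^{-1}\|\curl f\|_2 .
\end{equation}

By (\ref{chain}) and (\ref{grad}), the values of $\Psi_s-\Psi_{s'}$ and $\curl\Psi_s$ are linear functionals of $j-\bar\jmath$, with norms at most $C\sqrt{1+\log(s'/s)}$ and $C/s$. The values of $h$ are linear functionals of norm at most $C/R$. By (\ref{poin}), $\operatorname{osc}_B\Psi$ is a convex $C$-Lipschitz function of $j$. Its mean, and hence its median, is at most $CA$. Indeed, for $T$ in $B$, (\ref{chain}) shows that $\Psi(T)-\Psi_B$ is a linear functional of norm at most $C\sqrt L$.

Now apply Proposition \ref{conc}(1) and (2) with $u=3\sqrt L$, and take a union bound over the $O(R^4)$ quantities involved. The bound on $\|\omega\|_\infty$ is trivial in the bounded case, and follows from a union bound in the Gaussian case.
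\end{proof}

We have $\delta L^{\beta/4}\le A\le\sqrt\kappa$ when $\ell=\delta^{-2}$. In the other case of (\ref{ell}),
\begin{equation}\label{small}
\delta L^{\beta/4}=\delta L^{1/4}\le\delta^{1/2}(\log(1/\delta))^{1/4}.
\end{equation}
So for $\kappa$ and $\delta$ small, $\|t\|_\infty+\delta\|\omega\|_\infty\le\tau$ on $\mathcal G$. The cutoff is then inactive, and
\begin{equation}\label{exact}
j_e=J_e\sin\vartheta_e,\qquad\vartheta_e:=\frac{2\pi}3+t_e\in\Big[\frac{7\pi}{12},\frac{3\pi}4\Big].
\end{equation}

\section{Comparison with arbitrary configurations\label{compare}}

In this section we work on $\mathcal G$. We let $S\in(\mathbb S^{N-1})^\T$ be arbitrary, and $H$ denotes the energy (\ref{H}) on the torus. When convenient, we regard $\sigma$ as taking values in $\R^2\subset\R^N$.

\subsection{An energy identity}

For $e=(x,y)$ and for a triangle $T$, set
\[
p_e=\frac{S_x\cdot S_y-\cos\vartheta_e}{\sin\vartheta_e},\qquad q_T=\sum_{e\in T}p_e,\qquad\D=\sum_Tq_T .
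\]
For a function $f$ on triangles, set
\[
\Pi(f)=\sum_ep_e\curl_ef=\sum_T\varepsilon_Tf(T)\,q_T .
\]

\begin{lemma}\label{identity}
For a vertex $v$ of $T$, let $\alpha_v=\sin\vartheta_e$, where $e$ is the opposite edge. Then
\begin{equation}\label{square}
\sum_{v\in T}\alpha_v\sigma_v=0,\qquad q_T=\frac{\big|\sum_{v\in T}\alpha_vS_v\big|^2}{2\prod_{v\in T}\alpha_v}\ge0 .
\end{equation}
Moreover,
\begin{equation}\label{energy}
H(S)-H(\sigma)=\frac{\bar\jmath}2\,\D+\Pi(\Psi)+\sum_eh_ep_e .
\end{equation}
\end{lemma}

\begin{proof}
For $e=(x,y)$ we have $\sin\vartheta_e=\det(\sigma_x,\sigma_y)$. So the first identity is the usual linear relation among three vectors in the plane. In the second, expand the square and use $|S_v|=1$. Each side equals $\sum_{e\in T}S_x\cdot S_y/\sin\vartheta_e$ plus a constant, and both vanish at $S=\sigma$.

By (\ref{exact}), $H(S)-H(\sigma)=\sum_ej_ep_e$. Insert (\ref{hodge}), and note that each edge lies in two triangles.
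\end{proof}

\subsection{Local frames}

For $e=(x,y)$, let $W_e$ be the $N\times2$ matrix determined by $W_e\sigma_x=S_x$ and $W_e\sigma_y=S_y$. Put $W_x=W_{(x,x+a_1)}$, so that $S_x=W_x\sigma_x$. Matrices carry the Frobenius norm, and $|W_e|\le C$ by (\ref{exact}). For $N\times2$ matrices, define
\[
M\wedge M'=Mu\cdot M'u^\perp-Mu^\perp\cdot M'u,
\]
where $u\in\R^2$ is a unit vector and $u^\perp$ is its rotation by $\pi/2$. This antisymmetric bilinear form does not depend on $u$. For a function $k$ on edges and a matrix field $V$ on sites, let
\[
\J(k,V)=\sum_{e=(x,y)}k_e\,V_x\wedge V_y .
\]

\begin{lemma}\label{frames}
We have
\begin{equation}\label{rigid}
\|\nabla W\|_2^2+\sum_x|W_x^{\mathsf T}W_x-\mathrm{Id}|^2\le C\D .
\end{equation}
If $k$ is divergence free, then
\begin{equation}\label{pJ}
\Big|2\sum_ek_ep_e-\J(k,W)\Big|\le C\|k\|_\infty\D,
\end{equation}
and for any two matrix fields $U,V$,
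\begin{equation}\label{UV}
|\J(k,V)-\J(k,U)|\le C\|k\|_\infty\|V-U\|_2\big(\|\nabla U\|_2+\|\nabla V\|_2\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $e$ be an edge of $T$ and $v$ the opposite vertex. By (\ref{square}),
\[
S_v-W_e\sigma_v=\alpha_v^{-1}\sum_{w\in T}\alpha_wS_w .
\]
Thus $|W_e\sigma_w-S_w|\le C\sqrt{q_T}$ at all three vertices $w$ of $T$. It follows that $|W_e-W_{e'}|^2\le Cq_T$ for $e,e'\in T$. Going around a site $x$, we obtain
\begin{equation}\label{around}
|W_e-W_x|^2\le C\sum_{T\ni x}q_T\qquad\text{for every edge }e\ni x .
\end{equation}
This bounds $\|\nabla W\|_2^2$. It also follows that $|\sigma_w\cdot(W_e^{\mathsf T}W_e-\mathrm{Id})\sigma_w|\le C\sqrt{q_T}$ for $w\in T$. By (\ref{exact}), the three matrices $\sigma_w\sigma_w^{\mathsf T}$ form a uniformly well conditioned basis of the symmetric $2\times2$ matrices. This completes the proof of (\ref{rigid}).

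For $e=(x,y)$,
\[
\sigma_y=\cos\vartheta_e\,\sigma_x+\sin\vartheta_e\,\sigma_x^\perp,\qquad\sigma_x=\cos\vartheta_e\,\sigma_y-\sin\vartheta_e\,\sigma_y^\perp .
\]
Hence $S_x\cdot W_e\sigma_x^\perp=p_e$ and $S_y\cdot W_e\sigma_y^\perp=-p_e$. Let $g_x=S_x\cdot W_x\sigma_x^\perp$. Taking $u=\sigma_x$, and then $u=\sigma_y$, in the definition of $\wedge$ gives
\[
W_x\wedge W_e=p_e-g_x,\qquad W_e\wedge W_y=p_e+g_y .
\]
Adding these,
\[
2p_e+\nabla_eg=W_x\wedge W_y+(W_e-W_x)\wedge(W_y-W_x).
\]
Multiply by $k_e$ and sum. The gradient drops out, and (\ref{around}) gives (\ref{pJ}).

Finally, (\ref{UV}) follows in the same way from the identity
\[
V_x\wedge V_y-U_x\wedge U_y=\nabla_e(U\wedge V)+(V_x-U_x)\wedge\nabla_eV-\nabla_eU\wedge(V_y-U_y).\qedhere
\]
\end{proof}

\subsection{Jacobian estimates}

For a triangle $T=(x\to y\to v\to x)$, let
\[
a_T(V)=V_x\wedge V_y+V_y\wedge V_v+V_v\wedge V_x=(V_y-V_x)\wedge(V_v-V_x).
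\]
Then
\begin{equation}\label{jac}
\J(\curl f,V)=\sum_T\varepsilon_Tf(T)\,a_T(V).
\end{equation}
Extend $V$ affinely to each triangle, and let $V^1,\dots,V^N$ be its rows, viewed as maps into $\R^2$. Then $\varepsilon_Ta_T(V)=2\sum_i\int_T\det\nabla V^i$.

We use the following theorem of Coifman, Lions, Meyer and Semmes \cite{CLMS}, combined with the duality of $\mathcal H^1$ and BMO \cite{FS}. For $w:\R^2/R\LL\to\R^2$ in $W^{1,2}$ and bounded $f$,
\begin{equation}\label{clms}
\Big|\int f\det\nabla w\Big|\le C\|f\|_{\mathrm{BMO}}\int|\nabla w|^2 .
\end{equation}
This periodic version follows from the one on $\R^2$ by a cutoff, and $C$ does not depend on $R$, by scaling. The role of BMO stream functions in quadratic form bounds is well known; see \cite{MV}.

Part (3) of the next proposition is in the spirit of the Ginzburg--Landau Jacobian estimates \cite{JS}. The summation over scales by a maximal function follows an idea in \cite{Ng}.

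\begin{proposition}\label{jacobian}
Let $f$ be any function on triangles.
\begin{enumerate}
\item $|\Pi(f)|\le\|f\|_\infty\D$.
\item $|\Pi(f)|\le C\|f\|_*\D$.
\item If $N=2$ and $4\le r\le R$, then
\[
|\Pi(f)|\le C\Big(\frac{\|f\|_\infty}{\log r}+\sqrt r\,\|\curl f\|_\infty\Big)\D .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) holds because $q_T\ge0$.

For (2), regard $f$ as a piecewise constant function on $\R^2/R\LL$. Boxes of bounded side show that $\|\curl f\|_\infty\le C\|f\|_*$. They also control the oscillation of $f$ on discs of radius at most $1$. A larger disc can be compared with a box of comparable size, or with the whole torus. So $\|f\|_{\mathrm{BMO}}\le C\|f\|_*$. Now apply (\ref{clms}) to each row of $W$, and use (\ref{rigid}), (\ref{pJ}) and (\ref{jac}).

For (3), let $U_x\in O(2)$ be a nearest point to $W_x$. By the polar decomposition, $|W_x-U_x|\le|W_x^{\mathsf T}W_x-\mathrm{Id}|$. So (\ref{rigid}) gives
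\[
\|W-U\|_2^2+\|\nabla U\|_2^2\le C\D .
\]
Fix a Lipschitz map $\Phi$ of $\R^{2\times2}$ to itself that equals the nearest point projection onto $O(2)$ in a neighborhood of $O(2)$. For $s\in\{1,2,4,\dots\}$ with $s\le\sqrt r$, let $\bar U^{(s)}_x$ be the average of $U$ over $B_s(x)$, and let $V^{(s)}=\Phi(\bar U^{(s)})$. Then
\[
\|V^{(s)}-U\|_2\le Cs\|\nabla U\|_2,\qquad\|\nabla V^{(s)}\|_2\le C\|\nabla U\|_2 .
\]
Use (\ref{pJ}), then (\ref{UV}) twice, and then (\ref{jac}). For each $s$, this gives
\begin{equation}\label{each}
|\Pi(f)|\le\|f\|_\infty\sum_T|a_T(V^{(s)})|+Cs\|\curl f\|_\infty\D .
\end{equation}
There are at least $c\log r$ values of $s$. Averaging (\ref{each}) over them, we see that it suffices to prove
\begin{equation}\label{scales}
\sum_s\sum_T|a_T(V^{(s)})|\le C\|\nabla U\|_2^2 .
\end{equation}

Define the maximal function
\[
M_T=\sup_{b\ge1}\ b^{-2}\sum_{e:\ \operatorname{dist}(e,T)\le b}|\nabla_eU| .
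\]
Let $x$ be a vertex and $e$ an edge of $T$. Since $U$ is bounded, and by the $\ell^1$ Poincar\'e inequality,
\[
|\nabla_eV^{(s)}|\le C\min\{M_T,1/s\},\qquad\operatorname{dist}(\bar U^{(s)}_x,O(2))\le CsM_T .
\]
In particular $|a_T(V^{(s)})|\le Cs^{-2}$ always.

Suppose that $sM_T\le c_0$, for a small constant $c_0$. Then the three values of $V^{(s)}$ on $T$ lie in $O(2)$, in the same component. Each is obtained from the previous one by right multiplication by a rotation. The three angles $\gamma_e$ satisfy $|\gamma_e|\le CM_T$ and $\sum_{e\in T}\gamma_e=0$. A direct computation gives $V^{(s)}_x\wedge V^{(s)}_y=-2\sin\gamma_e$ for $e=(x,y)$, and so
\[
|a_T(V^{(s)})|=2\Big|\sum_{e\in T}\sin\gamma_e\Big|\le CM_T^3 .
\]
Summing over dyadic $s$,
\[
\sum_s|a_T(V^{(s)})|\le C\sum_{s\le c_0/M_T}sM_T^3+C\sum_{s>c_0/M_T}s^{-2}\le CM_T^2 .
\]
The Hardy--Littlewood inequality $\sum_TM_T^2\le C\|\nabla U\|_2^2$ now gives (\ref{scales}).
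\end{proof}

\subsection{The energy lower bound}

\begin{proposition}\label{coercive}
If $\kappa$ is a sufficiently small constant and $\delta$ is small enough, then on $\mathcal G$ every $S\in(\mathbb S^{N-1})^\T$ satisfies
\[
H(S)-H(\sigma)\ge\frac15\D-CRL .
\]
\end{proposition}

\begin{proof}
We use (\ref{energy}). By (\ref{jbar}), $\bar\jmath/2\ge2/5$. By (\ref{G1}) and $|p_e|\le C$, we have $|\sum_eh_ep_e|\le CAR\le CRL$. It remains to show that $|\Pi(\Psi)|\le\D/5$.

When $\ell=\delta^{-2}$, Proposition \ref{jacobian}(2), (\ref{G1}) and (\ref{A}) give $|\Pi(\Psi)|\le CA\D\le C\sqrt\kappa\,\D$. This suffices for small $\kappa$.

Now let $N=2$ with bounded disorder, so that $A^2\le\kappa\log(1/\delta)$. Put $r_0=\lceil\delta^{-1/4}\rceil$ and $r_{i+1}=\min\{r_i^2,R\}$, and let $i_*$ be the first index with $r_{i_*}=R$. Since $\Psi_R=0$,
\[
\Psi=(\Psi-\Psi_{r_0})+\sum_{i<i_*}(\Psi_{r_i}-\Psi_{r_{i+1}}).
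\]
By (\ref{j}), (\ref{jbar}), (\ref{hodge}) and (\ref{G1}), $\|\curl\Psi\|_\infty\le C\delta L^{1/4}$. So by (\ref{small}),
\[
\|\Psi-\Psi_{r_0}\|_\infty\le Cr_0\|\curl\Psi\|_\infty\le C\delta^{1/4}(\log(1/\delta))^{1/4}.
\]
This tends to $0$ with $\delta$, and Proposition \ref{jacobian}(1) bounds the contribution of $\Psi-\Psi_{r_0}$ by $\D/10$.

To the $i$-th remaining term we apply Proposition \ref{jacobian}(3) with $r=r_i$. By (\ref{G2}), and since $\log r_i=2^i\log r_0$ for $i<i_*$, these terms contribute at most
\[
C\D\sum_{i<i_*}\Big(\frac A{\sqrt{\log r_i}}+\frac A{\sqrt{r_i}}\Big)\le\frac{CA}{\sqrt{\log r_0}}\,\D\le C\sqrt\kappa\,\D .
\]
This is at most $\D/10$ for small $\kappa$.
\end{proof}

\section{Ground states in infinite volume\label{infinite}}

We now fix $\kappa$ as in Proposition \ref{coercive}. Tile $\LL$ by the boxes $B=B_R(z)$, $z\in R\LL$, and identify each of them with $\T$. The edge $(y,y+a_i)$ of the torus, for $y\in B$, receives the coupling of the edge $(y,y+a_i)$ of $\LL$. Different boxes then carry independent copies of the disorder of Section \ref{convex}. Let $\sigma^B$ be the convex minimizer for $B$, and put
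\[
\Gamma_B(x)=R^{-2}\sum_{y\in\T}\sigma^B_y\cdot\sigma^B_{y+x}.
\]
We call $B$ \emph{good} if $\mathcal G$ occurs for it.

\begin{lemma}\label{local}
If $B$ is good, then every ground state $S$ on $\LL$ satisfies, for $1\le|x|\le R^{1/4}$,
\[
\Big|R^{-2}\sum_{y\in B}S_y\cdot S_{y+x}-\Gamma_B(x)\Big|\le C|x|\sqrt{L/R}.
\]
\end{lemma}

\begin{proof}
View the restriction of $S$ to $B$ as a configuration on $\T$, and write $\sigma=\sigma^B$. Define $S'$ by replacing $S$ with $\sigma$ at those sites whose six neighbors in $\LL$ all lie in $B$. This replacement changes the torus energy and the energy on $\LL$ by the same amount. As $S$ is a ground state, $H(S)\le H(S')$ on the torus. Also $H(S')\le H(\sigma)+CR$, because $|J_e|\le2$ on $\mathcal G$. So Proposition \ref{coercive} gives $\D\le CRL$.

On the torus, $S_y=W_y\sigma_y$, and therefore
\[
|S_y\cdot S_{y+x}-\sigma_y\cdot\sigma_{y+x}|\le C|W_{y+x}-W_y|+|W_y^{\mathsf T}W_y-\mathrm{Id}| .
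\]
By (\ref{rigid}) and Cauchy--Schwarz, the average of the right side over $y$ is at most $C|x|\sqrt\D/R\le C|x|\sqrt{L/R}$. Addition on $\T$ and on $\LL$ differ only for a fraction $O(|x|/R)$ of the sites $y\in B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{corr}]
Take $c=\kappa/5$, so that $e^{c\ell}\le R^{1/4}$. By the law of large numbers, almost surely the density of boxes that are not good is at most $1/R$. Likewise, the average of $\Gamma_B(x)$ over the boxes contained in $\Lambda_n$ converges to $\E[\sigma_0\cdot\sigma_x]$. Neither statement involves $S$. So by Lemma \ref{local}, almost surely all ground states satisfy
\[
\limsup_{n\to\infty}\big|K_n(S;x)-\E[\sigma_0\cdot\sigma_x]\big|\le CR^{1/4}\sqrt{L/R}+2/R\le\delta
\]
for $1\le|x|\le e^{c\ell}$. Proposition \ref{phase} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{order}]
Let $c$ be as in Theorem \ref{corr}, and let $r$ be the largest multiple of $3$ with $2r\le e^{c\ell}$. Average over translations by $B_r=B_r(0)$ and apply Cauchy--Schwarz. Uniformly in $k$,
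\begin{equation}\label{vdc}
\Big|\frac1{|\Lambda_n|}\sum_{y\in\Lambda_n}e^{ik\cdot y}S_y\Big|^2\le\frac1{r^4}\sum_{y,z\in B_r}\cos\big(k\cdot(y-z)\big)\,K_n(S;y-z)+O(r/n).
\end{equation}
For $y\ne z$ we have $\big||y-z|^{-\eta}-r^{-\eta}\big|\le\eta\,\big|\log(r/|y-z|)\big|$, and the average of the right side over $y,z$ is $O(\eta)$. The terms with $y=z$ contribute $O(r^{-2})$. So by Theorem \ref{corr}, for large $n$ we may replace $K_n(S;y-z)$ in (\ref{vdc}) by $r^{-\eta}\cos(Q\cdot(y-z))$, with total error at most $C\delta\log(1/\delta)$. The resulting sum equals
\[
\frac{r^{-\eta}}2\big(|D(k+Q)|^2+|D(k-Q)|^2\big),\qquad D(k)=r^{-2}\sum_{y\in B_r}e^{ik\cdot y}.
\]
Since $3$ divides $r$, the functions $e^{\pm iQ\cdot y}$ are orthogonal on $B_r$. Bessel's inequality gives $|D(k+Q)|^2+|D(k-Q)|^2\le1$. Hence
\[
m(S)^2\le r^{-\eta}+C\delta\log(1/\delta)\le\exp\Big(-\frac{\sqrt3\,c}{2\pi}\,\delta^2\ell\Big)+C\delta\log(1/\delta).
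\]
If $N=2$ and the disorder is bounded, then $\delta^2\ell=\log(1/\delta)$, which gives (1). In all cases $\delta^2\ell\ge1$, which gives (2).
\end{proof}

\section{Open Questions and Future Work\label{open}}

\subsection{Exact vanishing in the XY model}

Theorem \ref{order} leaves room for a small nonzero order parameter at fixed $\delta$. The prediction of \cite{DAV2} is stronger.

\begin{conjecture}
Let $N=2$ and let $\delta>0$ be small. Almost surely, every ground state has $m(S)=0$, and its correlations decay at all large distances as a power with exponent $(1+o(1))\eta$ as $\delta\to0$.
\end{conjecture}

Heuristically, the range of Theorem \ref{corr} is the natural limit of a comparison with a vortex free state. A bound vortex pair should become favorable where bounded disorder is suitably arranged over a region of area about $\delta^{-2}\log(1/\delta)$. Such regions appear once $\log R$ exceeds a large multiple of $\ell$. On larger scales one would have to show that the response of these pairs does not cancel the dipolar fluctuations.

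\subsection{The Heisenberg model}

For $N\ge3$, the prediction of \cite{DAV1} is that ground states become noncoplanar and that correlations decay exponentially beyond a length $\exp(C/\delta^2)$. The logarithmic gain in Proposition \ref{jacobian}(3) uses that $O(2)$ is one-dimensional, and we do not expect an analogue for $N\ge3$. It is open whether the order parameter of the Heisenberg model tends to zero with $\delta$.

\end{document}
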